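\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dur}{\mathsf{t}}
\newcommand{\cost}{\mathsf{c}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\introname}{}
\newtheorem*{introthm}{\introname}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\begin{document}

\title{Persistence and extinction in stochastic Lotka--Volterra systems\\ with arbitrary dissipative interactions}
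\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $\ud X=\Diag(X)(\alpha+AX)\ud t+\Diag(X)\Gamma\ud B$ for every dissipative interaction matrix $A$. For nondegenerate noise we give a necessary and sufficient condition for exponentially fast convergence to a stationary distribution that supports all species. The condition involves only $A$ and $\beta=\alpha-\frac12\diag(\Gamma\Gamma^\top)$. It asks for a nonnegative homogeneous function of the log-densities that decreases along the invasion vectors of the persistent subcommunities. For Volterra--Lyapunov stable $A$ it reduces to $-A^{-1}\beta>0$. This recovers a theorem of Ramirez Osorio, which we also extend to arbitrary degenerate noise. For acyclic invasion graphs it reduces to a sign condition, which proves a conjecture of Hofbauer and Schreiber for these systems. The exponential rate cannot be dropped from the characterization: in a four-species system with fixed $A$, $\alpha$, $\beta$ and invasion rates, a positive stationary distribution exists if and only if one noise correlation is negative.
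\end{abstract}

\section{Introduction}\label{sec:intro}

Which communities survive environmental fluctuations? We consider this question for the stochastic Lotka--Volterra system
\begin{equation}\label{eq:SDE}
\ud X=\Diag(X)(\alpha+AX)\ud t+\Diag(X)\,\Gamma\ud B ,
\end{equation}
where $X\in\R^n_+$ lists the densities, $\alpha\in\R^n$, $A\in\R^{n\times n}$, $\Gamma\in\R^{n\times d}$, and $B$ is a standard Brownian motion in $\R^d$. Put $\Sigma=\Gamma\Gamma^\top$ and $\beta=\alpha-\frac12\diag(\Sigma)$. There is \emph{invariant coexistence} if $X$ has an invariant probability measure $\pi$ on $(0,\infty)^n$. We call $X$ \emph{exponentially persistent} if, moreover, there are $\gamma>0$ and a finite function $C$ with
\begin{equation}\label{eq:exp}
\|\P_x(X(t)\in\cdot\,)-\pi\|_{\mathrm{TV}}\le C(x)e^{-\gamma t},\qquad x\in(0,\infty)^n,\ t\ge0 .
\end{equation}

\citet{RO} proved that both properties are equivalent to $m:=-A^{-1}\beta>0$ under two hypotheses: $\Sigma\succ0$, and $A$ is \emph{Volterra--Lyapunov stable}, meaning that $DA+A^\top D\prec0$ for a positive diagonal $D$. His proof verifies the sufficient condition of \citet{HN}, that some fixed positive weighting of the invasion rates is positive in every stationary regime on the boundary. That condition goes back to \citet{Hof} and \citet{SBA}; see \citet{Ben} for a general theory. For unrestricted interactions, \citet{HNS} classify generic three-species systems by their invasion rates and conjecture that the classification extends to higher dimensions. To our knowledge, no condition that is both necessary and sufficient was known for general interactions among four or more species.

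We give one for every \emph{dissipative} matrix (Assumption~\ref{ass}). This class contains the Volterra--Lyapunov stable matrices, all self-limited competitive systems, and all self-limited food webs with no directed cycle of predation. It allows alternative stable states, oscillations and heteroclinic networks.

Our approach is to replace the fixed weights by a nonlinear function of $y=\log x$. Each persistent subcommunity $J$ has a vector $\lambda^J$ of invasion rates, obtained from a linear system. We call a Lipschitz function $V$ on $(-\infty,0]^n$, positively homogeneous of degree one, a \emph{potential} if
\[
V(y+t\lambda^J)\le V(y)-t
\]
whenever $t\ge0$, $J$ is a persistent proper subcommunity, and $y$ and $y+t\lambda^J$ are nonpositive and vanish on $J$. The persistent subcommunities are defined recursively by the existence of nonnegative potentials, so the whole construction depends only on $(A,\beta)$.

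\renewcommand{\introname}{Characterization of exponential persistence (Theorem~\ref{thm:main})}
\begin{introthm}
Let $A$ be dissipative and $\Sigma\succ0$. Then $X$ is exponentially persistent if and only if there is a nonnegative potential. If there is a potential but no nonnegative one, then $\min_iX_i(t)\to0$ exponentially fast, almost surely.
\end{introthm}

Linear potentials give the condition of \citet{HN}, and Example~\ref{ex} shows that they do not suffice. Two explicit criteria follow. The first concerns acyclic invasion graphs and proves, for \eqref{eq:SDE}, a conjecture of \citet{HSc} (Corollary~\ref{cor:acyclic}). The second removes the noise hypothesis from the theorem of \citet{RO}.

\renewcommand{\introname}{Volterra--Lyapunov stable interactions with arbitrary noise (Theorem~\ref{thm:VL})}
\begin{introthm}
Let $A$ be Volterra--Lyapunov stable and $\Gamma$ arbitrary. Invariant coexistence holds if and only if $m>0$. Exponential persistence holds if and only if, in addition, H\"ormander's rank condition holds at the single point $m$.
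\end{introthm}

One might hope that $(A,\beta)$ decides invariant coexistence for every dissipative $A$. This is false.

\renewcommand{\introname}{Dependence on noise correlations (Theorem~\ref{thm:corr})}
\begin{introthm}
There is a dissipative four-species system with nondegenerate noise in which invariant coexistence can be switched on and off by changing only the entry $\Sigma_{23}=\Sigma_{32}$. No invasion rate is affected by this change.
\end{introthm}

In logarithmic coordinates, \eqref{eq:SDE} resembles a reflected process in an orthant, and we borrow ideas from that theory. The sufficiency half of Theorem~\ref{thm:main} is an analogue of the criterion of \citet{MM} for random walks; see also \citet{DW}. Lemma~\ref{lem:bounds} is modelled on the oscillation inequality of \citet{BE}. Lemma~\ref{lem:dual} builds Lyapunov functions from chains as in \citet{FP}. The use of Brownian exit times from cones to offset a divergent path, in Theorem~\ref{thm:corr}, is due to \citet{Bra}.

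Section~\ref{sec:model} contains the preliminaries. Section~\ref{sec:pot} introduces potentials, and Section~\ref{sec:main} proves the characterization. Section~\ref{sec:explicit} derives the explicit criteria, and Section~\ref{sec:corr} treats the four-species system. Section~\ref{sec:disc} discusses what remains open.

\section{Model, assumptions and preliminaries}\label{sec:model}

\subsection{Notation and assumptions}

We write $[n]=\{1,\dots,n\}$, $\R^n_-=(-\infty,0]^n$ and $|\cdot|$ for the $\ell^1$ norm. Inequalities, minima and logarithms of vectors are componentwise, with $\log0=-\infty$. The \emph{face} $J\subseteq[n]$ is the set of $x\in\R^n_+$ that are positive exactly on $J$. On it, \eqref{eq:SDE} reduces to the \emph{subsystem} $J$, whose interaction matrix is the principal submatrix $A^J$. Put
\[
Y=\log X,\qquad W=\Gamma B,\qquad h(y)=\max_i y_i^+,\qquad \omega(s,t)=\sup_{s\le u\le t}|W(u)-W(s)| .
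\]
By It\^o's formula, $X_i(t)=X_i(s)e^{\Delta_i(s,t)}$, where
\begin{equation}\label{eq:Delta}
\Delta(s,t)=\beta(t-s)+A\int_s^tX(u)\ud u+W(t)-W(s).
\end{equation}
We identify $x$ with $y=\log x$ and denote the transition kernel by $P_t$. Constants $C$ may change from line to line. The following is assumed throughout.

\begin{assumption}\label{ass}
$A$ is \emph{dissipative}: for every $u\in\R^n_+\setminus\{0\}$ there is $i$ with $u_i>0$ and $(Au)_i<0$.
\end{assumption}

These are the B-matrices of \citet[Section~15.2]{HSi}, that is, exactly the matrices whose deterministic Lotka--Volterra system is uniformly bounded for every vector of growth rates. The property passes to principal submatrices. It follows from Volterra--Lyapunov stability, since then $u^\top DAu<0$.

\subsection{Well-posedness and moments}

\begin{lemma}\label{lem:bounds}
Solutions of \eqref{eq:SDE} are global. There is a constant $C$, independent of the initial condition, such that pathwise
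\begin{align}
\int_s^t|X(u)|\ud u+|\Delta(s,t)|&\le C\bigl(1+t-s+h(Y(s))+\omega(s,t)\bigr),&&0\le s\le t,\label{eq:b1}\\
h(Y(t))&\le C\bigl(1+\omega(t-1,t)\bigr),&&t\ge1.\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:b1} it suffices to bound the integral, for $s=0$ and, after passing to a subsystem, for $X(0)>0$. Suppose that no constant works. Then there are continuous $w^k$ with $w^k(0)=0$, and solutions of $y^k(t)=y^k(0)+w^k(t)+A\int_0^te^{y^k}$ on $[0,t_k]$, such that
\[
\ell_k:=\int_0^{t_k}|e^{y^k}|\ \ge\ k\bigl(1+t_k+h(y^k(0))+\sup|w^k|\bigr).
\]
Use $\sigma=\ell_k^{-1}\int_0^t|e^{y^k}|\in[0,1]$ as a new time, and set $L^k(\sigma)=\ell_k^{-1}\int_0^te^{y^k}$. Its derivative $e^{y^k}/|e^{y^k}|$ lies in the unit simplex. Along a subsequence, $L^k\to L$ uniformly and $y^k(0)/\ell_k\to a\in[-\infty,0]^n$. Hence $y^k/\ell_k\to\eta:=a+AL$, uniformly in $\sigma$. Let $M=\max_i\eta_i$.

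We have $M\ge0$ on $[0,1]$. Otherwise $|e^{y^k}|\le n$ on a fixed $\sigma$-interval for large $k$, and that interval would have length at most $nt_k/\ell_k\to0$. Also, $L_i$ is locally constant where $\eta_i<M$, because $\dot L^k_i\le\exp(y^k_i-\max_jy^k_j)\to0$ there. So for almost every $\sigma$ the vector $u=\dot L(\sigma)$ lies in the simplex, and every $i$ with $u_i>0$ satisfies $\eta_i=M$ and hence $\dot M=\dot\eta_i=(Au)_i$. Assumption~\ref{ass} gives $\dot M<0$ almost everywhere. This contradicts $M(0)\le0\le M(1)$ and proves \eqref{eq:b1}, which also excludes explosion.

For \eqref{eq:b2}, let $H=H_0(1+\omega(t-1,t))$ with $H_0\ge2$ large. Suppose that $g:=h(Y(s))\ge H$ and $[s,s+1/g]\subseteq[t-1,t]$. By \eqref{eq:b1}, this interval contains a time at which $|X|\le Cg^2$, so that $h(Y)\le g/2$. Start at $s=t-1$ and repeat this step while $h(Y)\ge H$. The total time used is at most $2/H\le1$. So $h(Y(s))<H$ for some $s\in[t-1,t]$, and \eqref{eq:b1} on $[s,t]$ gives \eqref{eq:b2}.
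\end{proof}

For a fixed noise path, $X_ie^{-W_i}$, $i\in[n]$, solve an ordinary differential equation with locally Lipschitz coefficients. So $X$ depends continuously on $x$ and on the path, and it is a Feller process on $\R^n_+$. By \eqref{eq:b2}, all moments of $X(t)$ are bounded uniformly in $x$ and $t\ge1$. The measures
\begin{equation}\label{eq:cesaro}
\mu_{x,T}=\frac1{T-1}\int_1^TP_s(x,\cdot)\ud s
\end{equation}
are therefore tight. Their limits as $T\to\infty$ are invariant, even if $x$ varies with $T$, and integrals of continuous functions of polynomial growth converge.

We use two facts about an irreducible aperiodic Markov kernel $P$ for which compact sets are small \citep[Theorems~15.0.1 and~15.2.6]{MT}.
\begin{enumerate}[label=(M\arabic*)]
\item If $1\le\Phi<\infty$ and $P\Phi\le\rho\Phi+C\mathbf 1_\cK$ with $\rho<1$ and $\cK$ compact, then there is a unique invariant probability measure $\pi$, and $\|P^k(y,\cdot)-\pi\|_{\mathrm{TV}}\le C'\Phi(y)\rho_1^k$ for some $\rho_1<1$.
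\item If $P^k(y,\cdot)\to\pi$ geometrically in total variation for every $y$, and $\pi(G)>0$, then the hitting time of $G$ has a finite exponential moment from $\pi$-almost every point.
\end{enumerate}
If $\Sigma\succ0$, then $Y$ has positive continuous transition densities on $\R^n$. Both facts then apply to every $P_T$, and $\pi$ is equivalent to Lebesgue measure.

\section{Invasion rates and potentials}\label{sec:pot}

\begin{definition}[Face means and invasion vectors]
If $A^J$ is invertible, let $m^J$ be the vector that vanishes outside $J$ and for which $\lambda^J:=\beta+Am^J$ vanishes on $J$. We call $J$ \emph{feasible} if $A^J$ is invertible and $m^J_i>0$ for all $i\in J$. The empty set is feasible, with $\lambda^\emptyset=\beta$.
\end{definition}

The next lemma is a variant of \citet[Proposition~1]{RO}.

\begin{lemma}\label{lem:mean}
Let $\mu$ be an invariant probability measure on the face $J$. If $\Sigma\succ0$, then $A^J$ is invertible. Whenever $A^J$ is invertible, $J$ is feasible, $\mu$ has mean $m^J$, and $\E_\mu|\Delta(0,t)-t\lambda^J|=o(t)$.
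\end{lemma}

\begin{proof}
By stationarity, $\Delta_J(0,t)=Y_J(t)-Y_J(0)$ is tight. If $\Sigma\succ0$ and $v^\top A^J=0$ with $v\ne0$, then $v^\top\Delta_J(0,t)$ is a nondegenerate Brownian motion with drift, which is not tight. If $A^J$ is invertible, \eqref{eq:Delta} gives $\frac1t\int_0^tX\to m^J$ in probability. These averages are bounded in $L^2$, so they converge in $L^1$, and the remaining claims follow.
\end{proof}

Let $\cI$ be the family of sets $J\subsetneq[n]$ whose face carries an invariant probability measure. Faces are invariant, so every invariant probability measure on the boundary is a mixture of invariant measures on these faces.

\begin{definition}[Segments, chains and potentials]\label{def:pot}
Let $\cF$ be a family of proper subsets $J$ of $[n]$, each with a vector $\lambda^J$ that vanishes on $J$. Unless stated otherwise, this is the invasion vector.
\begin{itemize}
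\item A \emph{$J$-segment} of duration $t\ge0$ is a pair $(a,b)$ in $\R^n_-$ with $a_J=0$ and $b=a+t\lambda^J$.
\item A \emph{chain from $y$} is a sequence of $J_k$-segments $(a_k,b_k)$, $1\le k\le p$, with $J_k\in\cF$ and durations $t_k$. Its \emph{duration} is $\dur=\sum_kt_k$, and its \emph{cost} is $\cost=|a_1-y|+\sum_{k<p}|a_{k+1}-b_k|$.
\item An \emph{$\cF$-potential} is a Lipschitz function $V:\R^n_-\to\R$, positively homogeneous of degree one, such that $V(b)\le V(a)-t$ for every $J$-segment $(a,b)$ of duration $t$ with $J\in\cF$.
\end{itemize}
\end{definition}

A segment describes the log-densities while $J$ is resident and all other species are rare. The cost measures how much the noise must contribute to join the segments. If $V$ is an $L$-Lipschitz potential, every chain from $y$ satisfies
\begin{equation}\label{eq:chain}
V(b_p)\le V(y)-\dur+L\cost .
\end{equation}

\begin{lemma}\label{lem:dual}
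Let $\emptyset\in\cF$.
\begin{enumerate}[label=(\arabic*)]
\item A potential exists if and only if there is $C$ with $\dur\le C(\cost+|b_p|)$ for all chains from $0$.
\item A nonnegative potential exists if and only if there is $C$ with $\dur\le C\cost$ for all chains from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:chain} and $V(0)=0$. Conversely, let $V(y)$ be the supremum over chains from $y$ of $\dur-C(\cost+|b_p|)$ in case (1), and of $\dur-C\cost$ in case (2). Moving the starting point from $y$ to $y'$ changes the cost by at most $|y-y'|$, so $V$ is finite and $C$-Lipschitz. Scaling chains shows that it is homogeneous. Prefixing a segment $(a,b)$ to the chains from $b$ gives $V(a)\ge t+V(b)$. In case (2), the $\emptyset$-segment $(y,y)$ gives $V(y)\ge0$.
\end{proof}

A potential yields a drift inequality whatever its sign. We extend potentials to $\R^n$ by $V(y)=V(y\wedge0)$. The passage to an exponential function in the last step of the proof follows \citet{HN}.

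\begin{proposition}\label{prop:drift}
Let $\Gamma$ be arbitrary, let $A^J$ be invertible for all $J\in\cI$, and let $V$ be an $\cI$-potential. There are $K,T,\theta>0$, $\rho<1$ and a compact set $\cK\subset\R^n$ such that $\Phi=e^{\theta(V+Kh)}$ satisfies $P_T\Phi\le\rho\Phi+C\mathbf 1_\cK$.
\end{proposition}

\begin{proof}
\emph{Step 1: one block of time.} Let $L$ be the Lipschitz constant of $V$, and let $\tau\ge1$. For $J\in\cI$ put
\[
d_J(x)=\sum_{i\in J}|y_i|+\sum_{i\notin J}\bigl(y_i+\tau|\lambda^J_i|\bigr)^+ ,
\]
a continuous function from $\R^n_+$ to $[0,\infty]$. For $y\in\R^n$, define $a$ by $a_J=0$ and $a_i=\min(y_i,-\tau|\lambda^J_i|)$ for $i\notin J$. Then $(a,a+\tau\lambda^J)$ is a $J$-segment and $|a-y|=d_J(x)$. Hence $\E_yV(Y(\tau))-V(y)\le g_\tau(x)$, where
\[
g_\tau(x)=\min\Bigl\{L\,\E_x|\Delta(0,\tau)|,\ \min_{J\in\cI}\bigl(-\tau+2Ld_J(x)+L\,\E_x|\Delta(0,\tau)-\tau\lambda^J|\bigr)\Bigr\}.
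\]
By Lemma~\ref{lem:bounds}, $g_\tau$ is continuous on $\R^n_+$ and $|g_\tau|\le C(\tau+h)$. On the face $J$, the function $d_J$ is finite and does not depend on $\tau$. Lemma~\ref{lem:mean} and dominated convergence therefore give
\begin{equation}\label{eq:block}
\limsup_{\tau\to\infty}\mu(g_\tau)/\tau\le-1
\end{equation}
for every invariant probability measure $\mu$ on the boundary.

\emph{Step 2: many blocks.} By \eqref{eq:b1} there is $C_1$ with
\begin{equation}\label{eq:C1}
|V(Y(t))-V(y)|\le C_1\bigl(1+t+h(y)+\omega(0,t)\bigr).
\end{equation}
Put $K=C_1+1$ and $v(t)=\E_yV(Y(t))$. We claim that for all large $T$,
\begin{equation}\label{eq:mean-drift}
v(T)-v(0)\le-T/2+Kh(y)\qquad\text{whenever }\min_iy_i\le-T^2 .
\end{equation}
Integrate $v(s+\tau)-v(s)\le\E_yg_\tau(X(s))$ over $s\in[1,T]$ and divide by $\tau$. The left side becomes the average of $v$ over $[T,T+\tau]$ minus its average over $[1,1+\tau]$. By \eqref{eq:C1} and \eqref{eq:b2},
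\begin{equation}\label{eq:tele}
v(T)-v(0)\le(T-1)\,\mu_{x,T}(g_\tau)/\tau+C_1h(y)+C(1+\tau).
\end{equation}
Suppose that \eqref{eq:mean-drift} fails for $T_k\to\infty$ and points $y^k$. Then \eqref{eq:C1} forces $h(y^k)=O(T_k)$. By \eqref{eq:b1}, with probability tending to one, $\min_iY_i\le-T_k^2/2$ throughout $[0,T_k]$. So a subsequence of $\mu_{x^k,T_k}$ converges to an invariant measure $\mu$ on the boundary. By \eqref{eq:block}, choose $\tau$ with $\mu(g_\tau)\le-\frac34\tau$. Then \eqref{eq:tele} implies \eqref{eq:mean-drift} for large $k$, a contradiction.

\emph{Step 3: exponentiation.} Let $\zeta$ be the increment of $(V+Kh)(Y)$ over $[0,T]$. By \eqref{eq:b2} and \eqref{eq:mean-drift}, we can fix $T\ge1$ so that $\E_y\zeta\le-T/4$ whenever $\min_iy_i\le-T^2$. By \eqref{eq:C1} and \eqref{eq:b2}, $\zeta\le C(T+\omega(0,T))-h(y)$ for all $y$. So for $H$ large, Jensen's inequality gives $\E_ye^{\theta\zeta}\le e^{-\theta}$ whenever $h(y)>H$ and $0<\theta\le1$. If $h(y)\le H$, then $|\zeta|\le C(1+\omega(0,T))$, and thus $\E_ye^{\theta\zeta}\le1+\theta\E_y\zeta+C\theta^2$. Take $\theta$ small and $\cK=[-T^2,H]^n$.
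\end{proof}

\section{Characterization of exponential persistence}\label{sec:main}

The family $\cI$ refers to the stochastic process. We now replace it by a family determined by $(A,\beta)$.

\begin{definition}[Persistent subcommunities]
Define $\cP$ by induction on cardinality. It contains $\emptyset$. A nonempty set $J$ belongs to $\cP$ if it is feasible and the subsystem $J$ has a nonnegative potential for the family $\{I\in\cP:I\subsetneq J\}$. Put $\cP_0=\cP\setminus\{[n]\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be dissipative and $\Sigma\succ0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is exponentially persistent.
\item There is a nonnegative $\cP_0$-potential.
\item There is $C$ such that $\dur\le C\cost$ for every $\cP_0$-chain from $0$.
\end{enumerate}
In that case $A$ is invertible, $m>0$, the measure $\pi$ is unique and has mean $m$, and $C(x)$ in \eqref{eq:exp} can be taken locally bounded.

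If there is a $\cP_0$-potential but no nonnegative one, then from every positive initial condition, almost surely,
\begin{equation}\label{eq:ext}
\limsup_{t\to\infty}\frac1t\log\min_iX_i(t)<0 .
\end{equation}
In particular, invariant coexistence then fails.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:dual} shows that (b) and (c) are equivalent. We prove the rest by induction on $n$, assuming the theorem for all nonempty proper subsystems.

\emph{Step 1: every $\cP_0$-potential $V$ is an $\cI$-potential.} Let $J\in\cI\setminus\cP_0$. It is feasible by Lemma~\ref{lem:mean}, so the subsystem $J$ has no nonnegative potential. This subsystem has invariant coexistence, so by induction it has no potential at all. Given $\varepsilon>0$, Lemma~\ref{lem:dual} provides a chain from $0$ in the subsystem, with sets $J_k\in\cP_0$ properly contained in $J$, such that $\dur>0$ and $\cost+|b_p|\le\varepsilon\dur$.

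Put $\bar x=\dur^{-1}\sum_kt_km^{J_k}$. Then $\dur\,(\beta+A\bar x)_J=\sum_k(b_k-a_k)$ has norm at most $\varepsilon\dur$. Since $A^J$ is invertible, $|\bar x-m^J|\le C\varepsilon$, and hence
\begin{equation}\label{eq:avg}
\Bigl|\dur^{-1}\sum_kt_k\lambda^{J_k}-\lambda^J\Bigr|\le C\varepsilon\qquad\text{in }\R^n .
\end{equation}

Let $(a,b)$ be a $J$-segment of duration $t>0$. By continuity of $V$, we may assume that $a_i,b_i<0$ for $i\notin J$. Scale the chain to duration $t/N$ and concatenate $N$ copies. Add the coordinates outside $J$, starting them at $a$ and moving them without jumps at velocity $\lambda^{J_k}$ during each $J_k$-segment. By \eqref{eq:avg}, these coordinates stay within $Ct(\varepsilon+1/N)$ of the line from $a$ to $b$. They therefore stay negative if $\varepsilon$ is small and $N$ is large. We obtain a $\cP_0$-chain in $\R^n_-$ from $a$, of duration $t$ and cost at most $\varepsilon t$, that ends within $C\varepsilon t$ of $b$. By \eqref{eq:chain}, $V(b)\le V(a)-t+C\varepsilon t$. Let $\varepsilon\to0$.

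\emph{Step 2: (b) implies (a).} By Step~1, Proposition~\ref{prop:drift} applies, and $\Phi\ge1$. By (M1), $P_T$ has a unique invariant probability measure $\pi$, and $\|P_{kT}(y,\cdot)-\pi\|_{\mathrm{TV}}\le C\Phi(y)\rho_1^k$. Uniqueness gives $\pi P_t=\pi$ for all $t$. The distance to $\pi$ is nonincreasing in time, so \eqref{eq:exp} holds with $C(x)$ a multiple of $\Phi$. The claims about $A$ and $m$ follow from Lemma~\ref{lem:mean}.

\emph{Step 3: extinction.} Let $V$ be a potential with $V(y_0)<0$ for some $y_0\in\R^n_-$, and take $\Phi$ from Proposition~\ref{prop:drift}. The open set $G=\{\Phi<\frac12\min_\cK\Phi\}$ contains the large multiples of $y_0$. The sequence $\rho^{-k}\Phi(Y(kT))$, started at any index and stopped at the next visit to $\cK$, is a nonnegative supermartingale. So from $G$ the chain $Y(kT)$ avoids $\cK$ forever with probability at least $\frac12$. From $\cK$ it enters $G$ in one step with probability bounded below. Hence it visits $\cK$ finitely often, and $\rho^{-k}\Phi(Y(kT))$ is almost surely bounded.

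Since $V(y)+Kh(y)\ge-L|y\wedge0|$, it follows that $\limsup_k k^{-1}\min_iY_i(kT)<0$. By Lemma~\ref{lem:bounds}, the oscillation of $Y$ on $[kT,(k+1)T]$ is almost surely $o(k)$. This proves \eqref{eq:ext}.

\emph{Step 4: (a) implies (c).} Let $\tau$ be the first integer $k\ge1$ with $|Y(k)|\le1$. By (M2) there are $\gamma>0$ and a point $y_0$, with all coordinates below $-3$, such that $\E_{y_0}e^{\gamma\tau}<\infty$. We bound the tail of $\tau$ from below by making $Y$ follow a chain.

By \eqref{eq:b2}, fix $H$ with $\P_x(h(Y(t))>H)\le\frac14$ for all $x$ and $t\ge1$. The drift of $Y$ is bounded where $h$ is bounded. So Girsanov's theorem gives $q\in(0,1)$ with
\begin{equation}\label{eq:steer}
\P_y\bigl(|Y(1)-y'|\le1\bigr)\ge q\qquad\text{whenever }h(y)\le H+1,\ |y-y'|\le2 .
\end{equation}

\emph{Following a jump.} Let $h(y)\le H$ and $y'\le0$, and suppose that each of $y,y'$ has a coordinate below $-3$. The polygonal path from $y$ through $y\wedge y'$ to $y'$ has length $|y-y'|$. Each of its points has $h\le H$ and a coordinate below $-3$. Apply \eqref{eq:steer} to points spaced at most one apart along this path. With probability at least $q^{|y-y'|+2}$, the process gets within distance one of $y'$, in a deterministic number of steps, before time $\tau$.

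\emph{Following a segment.} Let $J\in\cP_0$, and let $(a,b)$ be a $J$-segment of duration $t>0$ with $a_i,b_i\le-\eta<0$ for $i\notin J$. We claim that, uniformly over starting points with $|y-Na|\le1$,
\begin{equation}\label{eq:follow}
\sup_{s\le t}\bigl|Y(Ns)/N-a-s\lambda^J\bigr|\to0\quad\text{in probability as }N\to\infty .
\end{equation}
Let $\tilde Y$ solve the equation for $Y$ with the columns of $A$ outside $J$ replaced by zero. Then $\tilde Y_J$ is the subsystem $J$, started in the unit ball. By induction, $\tilde Y_J(Ns)$ converges in law for each $s>0$, uniformly in the starting point. By \eqref{eq:Delta}, $N^{-1}\int_0^{Ns}e^{\tilde Y_J}\to s\,(m^J)_J$ in probability. The convergence is uniform in $s\le t$ because the integrals are monotone. So \eqref{eq:follow} holds for $\tilde Y$.

Until a coordinate outside $J$ exceeds $-\eta N/2$, the drifts of $Y$ and $\tilde Y$ differ by at most $Ce^{-\eta N/2}$. By Girsanov's theorem, the laws on $[0,Nt]$ of the two processes stopped at that time are within $C\sqrt Ne^{-\eta N/2}$ in total variation. This proves \eqref{eq:follow}.

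Thus, for $\varepsilon>0$ and large $N$, the following holds with probability at least $\frac12$. The coordinates outside $J$ stay below $-3$ up to time $\lfloor Nt\rfloor$, and at that time $|Y-Nb|\le\varepsilon N$ and $h(Y)\le H$.

\emph{Following a chain.} Take a $\cP_0$-chain from $0$ with $\dur>0$. Delete its segments of duration zero, which does not increase the cost. Lower the coordinates outside $J_k$ of the $k$th segment by $\eta$, which increases the cost by at most $2np\eta$. Scale by $N$ and alternate the two estimates above. The Markov property gives
\[
\P_{y_0}(\tau\ge N\dur-p)\ \ge\ 2^{-p}\,q^{\,N(\cost+2np\eta+p\varepsilon)+O(1)} .
\]
The left side is $O(e^{-\gamma N\dur})$. Letting $N\to\infty$ and then $\varepsilon,\eta\to0$ gives $\gamma\dur\le\cost\log(1/q)$. Since $\gamma$ and $q$ do not depend on the chain, this is (c).
\end{proof}

In particular, for $\Sigma\succ0$ the nonempty sets in $\cP$ are exactly the exponentially persistent subsystems, and $\cP_0\subseteq\cI$.

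\section{Explicit criteria}\label{sec:explicit}

\subsection{Volterra--Lyapunov stable interactions}

Let $\mathfrak g$ be the Lie algebra of vector fields on $\R^n$ generated by $F(y)=\beta+Ae^y$ and the columns of $\Gamma$.

\begin{theorem}\label{thm:VL}
Let $A$ be Volterra--Lyapunov stable and let $\Gamma$ be arbitrary.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Invariant coexistence holds if and only if $m>0$. Every invariant probability measure on $(0,\infty)^n$ has mean $m$.
\item $X$ is exponentially persistent if and only if $m>0$ and $\mathfrak g$ spans $\R^n$ at $\log m$.
\item The rank condition in \textup{(2)} holds if the rows of $\Gamma$ are nonzero and pairwise distinct.
\end{enumerate}
\end{theorem}

Part (3) covers $\Sigma\succ0$, and also a single Brownian motion with distinct nonzero loadings. The weights in the proof are those of \citet{RO}, and the use of brackets for persistence follows \citet{Ben}.

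\begin{proof}
(1) All $A^J$ are invertible, so Lemma~\ref{lem:mean} gives necessity and the mean. Let $m>0$. For $J\subsetneq[n]$ we have $(m^J)^\top D\lambda^J=0$ and $\lambda^J=A(m^J-m)$. Hence
\[
m^\top D\lambda^J=-(m^J-m)^\top DA\,(m^J-m)>0 .
\]
So a large multiple of $-m^\top Dy$ is a nonnegative $\cI$-potential. Proposition~\ref{prop:drift} gives $\liminf_N\frac1N\sum_{k<N}P_{kT}(y,\cK)>0$. A limit point of these averages on $\R^n_+$ is $P_T$-invariant and charges $(0,\infty)^n$. Average it over the times in $[0,T]$, restrict it to $(0,\infty)^n$, and normalize.

(2) Suppose that $m>0$ and the rank condition holds. Since $F(\log m)=0$, the parabolic H\"ormander condition holds in a ball around $\log m$. The process killed on leaving this ball has a jointly continuous transition density \citep{IK}. So $P_1(y,\cdot)\ge\nu$ for some nonzero measure $\nu$ and all $y$ in a neighborhood $O$ of $\log m$. The point $\log m$ is globally asymptotically stable for $\dot y=F(y)$ \citep{Goh}, and the noise stays uniformly small on any finite interval with positive probability. Hence $P_t(\cdot,O)$ is bounded below on any given compact set, for each large $t$. So $P_T$ is irreducible and aperiodic, compact sets are small, and (M1) gives \eqref{eq:exp} as before.

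Conversely, assume \eqref{eq:exp}; then $m>0$ by (1). Let $R(y)$ be the rank of $\mathfrak g$ at $y$. The fields are analytic, so $R$ is constant along their integral curves \citep{Nag}, and hence along solutions driven by piecewise linear paths. As $R$ is lower semicontinuous, approximating the noise path gives $R(Y(t))\le R(Y(0))$. The same argument backwards in time gives equality. By \eqref{eq:exp}, $R$ is then constant on $\R^n$. If $R<n$, Frobenius' theorem gives a foliation, and It\^o's formula in foliated charts shows that $Y$ stays in its leaf. Solutions started in different leaves have mutually singular laws at all times, contradicting \eqref{eq:exp}.

(3) Choose $v$ in the range of $\Gamma$ with distinct nonzero entries. The $k$-fold bracket of $v$ with $F$ is $\pm A\Diag(e^y)(v_1^k,\dots,v_n^k)^\top$. For $k=1,\dots,n$ these vectors form a basis, by Vandermonde's determinant.
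\end{proof}

\subsection{Acyclic invasion graphs}

Following \citet{HSc}, the \emph{invasion graph} of $\cF$ has an edge $I\to J$, for $I\ne J$ in $\cF$, if $\lambda^I_j>0$ for all $j\in J\setminus I$ and $\lambda^J_i<0$ for all $i\in I\setminus J$. We call $\cF$ \emph{acyclic} if this graph has no directed cycle and $\lambda^J_i\ne0$ whenever $i\notin J\in\cF$.

\begin{lemma}\label{lem:acyclic}
An acyclic family $\cF$, with arbitrary vectors as in Definition~\ref{def:pot}, has a potential. If $Q\subseteq[n]$ and every $J\in\cF$ has $\lambda^J_j>0$ for some $j\in Q$, then there is a potential with $0\le V(y)\le C|y_Q|$.
\end{lemma}

\begin{proof}
We use induction on $|\cF|$, with $V=0$ for the empty family. Changing the sign of every $\lambda^J$ reverses all edges and all segments, and so preserves acyclicity. Let $S\in\cF$ have no incoming edge, and put
\[
P=\{i:\lambda^S_i>0\},\qquad \cF'=\{J\in\cF\setminus\{S\}:J\cap P=\emptyset\}.
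\]
For $J\in\cF'$ there is no edge $J\to S$, so $\lambda^J_j<0$ for some $j\in S$. Apply the induction hypothesis to $\cF'$ with reversed vectors and $Q=S$. It gives a Lipschitz homogeneous function $\psi$, with $0\le\psi\le C|y_S|$, that increases at least at unit rate along all $\cF'$-segments. It vanishes along $S$-segments.

If $P=\emptyset$, then $\cF'=\cF\setminus\{S\}$ and $|y|$ increases linearly along $S$-segments. So $-K_1|y|-K_2\psi$ is a potential for $K_1$ large and $K_2$ larger. The second claim is vacuous in this case.

If $P\ne\emptyset$, put $V_S=\bigl(\min_{i\in P}|y_i|-K\psi\bigr)^+$ with $K=\max_J|\lambda^J|$. It decreases at a positive rate along $S$-segments. It does not increase along $\cF'$-segments, and it vanishes along $J$-segments with $J\cap P\neq\emptyset$. Adding a large multiple of $V_S$ to a potential for $\cF\setminus\{S\}$ gives a potential for $\cF$. In the second claim $P$ meets $Q$, so $0\le V_S\le|y_Q|$ and the bound is preserved.
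\end{proof}

\begin{corollary}\label{cor:acyclic}
Let $A$ be dissipative, $\Sigma\succ0$ and $\cP_0$ acyclic. Then invariant coexistence, exponential persistence, and the condition that $\max_i\lambda^J_i>0$ for every $J\in\cP_0$ are equivalent. If they fail, \eqref{eq:ext} holds.
\end{corollary}

\begin{proof}
Under the sign condition, Lemma~\ref{lem:acyclic} with $Q=[n]$ gives a nonnegative potential. Otherwise some $\lambda^J\le0$, and the segment $(0,\lambda^J)$ excludes a nonnegative potential, while the lemma still provides a potential. Apply Theorem~\ref{thm:main}.
\end{proof}

\citet{HSc} conjectured that a stochastic model is persistent if its invasion graph on $\cI$ is acyclic and its ``$-i$ communities'' can be invaded. The latter condition is equivalent to the invadability of all of $\cI$. Since $\cP_0\subseteq\cI$, the corollary proves the conjecture for \eqref{eq:SDE} with $\Sigma\succ0$.

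The next system is covered neither by linear weights nor by acyclicity.

\begin{example}\label{ex}
Let $\beta=(1,1,1,1)^\top$, $\Sigma\succ0$ and
\[
A=-\begin{pmatrix}1&2&3/4&0\\2&1&0&3/4\\0&2&1&0\\2&0&0&1\end{pmatrix}.
\]
Up to the symmetry $(1\,2)(3\,4)$, the feasible proper sets and their invasion vectors are
\begin{gather*}
\lambda^{\{1\}}=(0,-1,1,-1),\quad \lambda^\emptyset=(1,1,1,1),\quad \lambda^{\{3\}}=(\tfrac14,1,0,1),\quad \lambda^{\{1,2\}}=(0,0,\tfrac13,\tfrac13),\\
\lambda^{\{1,3\}}=(0,\tfrac12,0,\tfrac12),\quad \lambda^{\{3,4\}}=(\tfrac14,\tfrac14,0,0),\quad \lambda^{\{1,3,4\}}=(0,\tfrac18,0,0).
\end{gather*}
Since $\lambda^{\{1\}}+\lambda^{\{2\}}=(-1,-1,0,0)$, the condition of \citet{HN} fails. The invasion graph contains the cycle $\{1\}\to\{1,3\}\to\{2\}\to\{2,4\}\to\{1\}$. Nevertheless,
\[
V(y)=8|y|+9(y_1-y_3)^++9(y_2-y_4)^+
\]
is a nonnegative potential. Indeed, $(y_1-y_3)^+$ vanishes along $J$-segments with $3\in J$. It does not increase along the others, since there $\lambda^J_1-\lambda^J_3=-m^J_1$. The same holds for $(y_2-y_4)^+$. Along $\{1\}$- and $\{2\}$-segments, $V$ changes at rate $8-9$. Along all other segments, $|y|$ decreases at rate at least $\frac18$. So $X$ is exponentially persistent.
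\end{example}

\section{Invariant coexistence without exponential persistence}\label{sec:corr}

Theorem~\ref{thm:main} decides invariant coexistence whenever a potential exists. We now show that in the remaining case $(A,\beta)$ does not determine the answer. Let
\begin{equation}\label{eq:four}
\beta=\begin{pmatrix}1\\1\\1\\-1/4\end{pmatrix},\qquad
A=\begin{pmatrix}-1&-1&-1&0\\-1&-1&0&-1\\-1&0&-1&-1\\0&1&1&-1\end{pmatrix},\qquad
W=\begin{pmatrix}B_1\\B_1+Z_2\\B_1+Z_3\\B_4\end{pmatrix}.
\end{equation}
Here $B_1,B_4,Z_2,Z_3$ are standard Brownian motions, independent except that $Z_2$ and $Z_3$ have correlation $r\in(-1,1)$. The matrix $A$ is dissipative, $m=(\frac12,\frac14,\frac14,\frac14)^\top$ and $\Sigma\succ0$. Only $\Sigma_{23}=\Sigma_{32}=1+r$ depends on $r$, so $\alpha$ is fixed.

\begin{theorem}\label{thm:corr}
The system \eqref{eq:four} has invariant coexistence if and only if $r<0$. It is never exponentially persistent. The family $\cI$ and its invasion vectors do not depend on $r$.
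\end{theorem}

Put $U_i=Y_i-Y_1$ for $i=2,3$, and $\xi=Y_2-Y_3$. Then
\begin{equation}\label{eq:U}
\begin{gathered}
\ud U_2=(X_3-X_4)\ud t+\ud Z_2,\qquad \ud U_3=(X_2-X_4)\ud t+\ud Z_3,\\
\ud\xi=(X_3-X_2)\ud t+\ud(Z_2-Z_3).
\end{gathered}
\end{equation}
Near the face $\{1\}$, species 4 declines for as long as $(U_2,U_3)$ stays in the negative quadrant. By \citet{Spi}, the exit time of $(Z_2,Z_3)$ from a quadrant containing the origin has finite moments of every order below $\pi/(2\arccos(-r))$. This number exceeds one exactly when $r<0$.

\begin{proof}
We have $\{1\}\in\cP_0$ and $\lambda^{\{1\}}=(0,0,0,-\frac14)$, so condition (c) of Theorem~\ref{thm:main} fails. Subsystems that omit species 2 or 3 do not involve $r$. The set $\{1,2,3\}$ is not feasible. The sets $\{2,3\}$ and $\{2,3,4\}$ are feasible with Volterra--Lyapunov stable matrices, and so belong to $\cI$ for every $r$. Their invasion vectors are
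\begin{equation}\label{eq:last}
\lambda^{\{2,3\}}=(-1,0,0,\tfrac74),\qquad\lambda^{\{2,3,4\}}=(\tfrac16,0,0,0).
\end{equation}
It remains to prove the first claim.

\emph{The case $r\ge0$.} Let $R$ be a three-dimensional Bessel process started at $1$. Since $R_s/s^{1/3}\to\infty$ almost surely \citep{DE}, there is $K$ such that $R_s\ge s^{1/3}-K+1$ for all $s$ with probability at least $\frac34$. Also $R_t\le C\sqrt t$ with probability at least $\frac34$, for $t\ge1$. On $[0,t]$, the law of $1-Z_2$ restricted to positive paths has density $1/R_t$ with respect to the law of $R$. Hence $Z_2(s)\le K-s^{1/3}$ on $[0,t]$ with probability at least $c/\sqrt t$, for some $c>0$. As $r\ge0$, the inequality of \citet{Sle} shows that
\[
E_t=\{Z_i(s)\le K-s^{1/3}\text{ for }s\le t,\ i=2,3\}
\]
has probability at least $c^2/t$.

Start from $y$ with $y_1\le0$ and $y_2-y_1,\,y_3-y_1\le-K'$. Then $X_1\le\hat X$, where $\ud\log\hat X=(1-\hat X)\ud t+\ud B_1$ and $\hat X(0)=1$. Since $\E\hat X(s)$ is bounded, there is $K_1$ such that $E'=\{\int_0^\infty\hat X(s)e^{-s^{1/3}}\ud s\le K_1\}$ has probability at least $\frac12$. This event is independent of $E_t$.

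On $E_t\cap E'$, as long as $s\le t$ and $\int_0^s(X_2+X_3)\le1$, \eqref{eq:U} gives $U_i(s)\le K+1-K'-s^{1/3}$. Since $X_i=X_1e^{U_i}$, this gives $\int_0^s(X_2+X_3)\le2K_1e^{K+1-K'}$, which is less than one for large $K'$. So the bound on $U_i$ holds on all of $[0,t]$, and $|Y|>1$ there.

Let $\tau$ be the first positive integer time at which $|Y|\le1$. We have shown that $\P_y(\tau>t)\ge c^2/(2t)$, so $\E_y\tau=\infty$ on a set of positive Lebesgue measure outside the unit ball. Transition densities are positive, so $\E_y\tau=\infty$ for all $y$. If $\pi$ existed, Kac's formula would give $\int_{|y|\le1}\E_y\tau\,\pi(\mathrm dy)\le1$, a contradiction.

\emph{The case $r<0$.} Start from $Y(0)=0$. Let $M=200$ and $\mathcal C=\{y:\min(y_2,y_3)\ge-M\}$. For integers $k\ge1$, let $E_{k,t}$ be the event that $Y$ visits $\mathcal C$ during $[k-1,k]$ but not during $(k,k+t]$. We claim that for some $q>1$,
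\begin{equation}\label{eq:tail}
\P(E_{k,t})\le Ct^{-q}\qquad\text{uniformly in }k .
\end{equation}

Put $\phi(\xi)=\sqrt{M^2+\xi^2}$ and $\mathcal N=\int\phi'(\xi)\ud(Z_2-Z_3)$. Let $\ell=t^\eta$, with $\eta>0$ chosen below. Shift time so that $k$ becomes $0$, and recenter so that $Z_i(0)=0$. Outside an event of probability $O(t^{-2})$, all increments of $W$ and $\mathcal N$ between times $s,s'\in[-2,t]$ at which they are defined are at most $\ell\sqrt{1+|s-s'|}$. We work on $E_{k,t}$ with these bounds. By Lemma~\ref{lem:bounds}, $h(Y)\le C\ell$ on $[0,t]$, and $Y_2(0),Y_3(0)\ge-C\ell$. The drift of $\xi$ points towards zero, so $|\xi(s)|\le C\ell\sqrt{1+s}$.

\emph{Species 2 and 3 are scarce.} Outside $\mathcal C$, either $X_2,X_3<e^{-M/2}$ or $|\xi|\ge M/2$. In both cases
\[
X_2+X_3\le5\phi'(\xi)(X_2-X_3)+2e^{-M/2}.
\]
Apply It\^o's formula to $\phi(\xi)$, using $\phi''\le1/M$ and the fact that $Z_2-Z_3$ has variance rate at most $4$. Since $10/M+2e^{-M/2}<\frac18$, we get
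\begin{equation}\label{eq:scarce}
\int_s^{s'}(X_2+X_3)\le\tfrac18(s'-s)+C\ell\sqrt{1+s'},\qquad0\le s\le s'\le t .
\end{equation}

\emph{Species 4 is negligible.} By \eqref{eq:scarce}, $Y_4(s)\le-s/16$ for $C\ell^2\le s\le t$. Together with \eqref{eq:b1} this gives $\int_0^tX_4\le C\ell^2$. So by \eqref{eq:U},
\begin{equation}\label{eq:lower}
U_i(s)\ge Z_i(s)-C\ell^2,\qquad s\le t,\ i=2,3 .
\end{equation}

\emph{The noise is confined.} Given $s\le t$, let $s_1$ be the last time in $[0,s]$ at which $Y_1\ge-1$, or $s_1=0$ if there is none. By \eqref{eq:lower} and the bound on $Y_2(0)$, in either case
\[
Y_2(s_1)\ge-C\ell^2\sqrt{1+s},\qquad Z_i(s_1)\le C\ell^2 .
\]
On $(s_1,s]$ we have $X_1\le\frac12$. The equation for $Y_2$ and \eqref{eq:scarce} give
\[
C\ell\ge Y_2(s)\ge\tfrac38(s-s_1)-C\ell^2\sqrt{1+s}.
\]
So $s-s_1\le C\ell^2\sqrt{1+s}$, and the increment bound yields $Z_i(s)\le C\ell^2(1+s)^{1/4}$ for $i=2,3$ and all $s\le t$.

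Put $t_j=t^{2^{-j}}$. It follows that, for each $j$,
\[
Z_i(s)-Z_i(t_{j+1})\le C\ell^2\sqrt{t_{j+1}}\qquad\text{for }s\in[t_{j+1},t_j],\ i=2,3 .
\]
These events, for $j=0,\dots,p-1$, are independent. Fix $q_0$ with $1<q_0<\pi/(2\arccos(-r))$. By Spitzer's theorem, scaling and Markov's inequality, the $j$th event has probability at most $C(\ell^4t_{j+1}/t_j)^{q_0}$ for large $t$. The product is at most $Ct^{-q_0(1-2^{-p}-4p\eta)}$. Taking $p$ large and then $\eta$ small proves \eqref{eq:tail}.

Now sum \eqref{eq:tail} over the position of the last visit to $\mathcal C$. The probability of no visit during $[T-t,T]$ is $O(t^{1-q})$, uniformly in $T\ge t$. With Lemma~\ref{lem:bounds}, this shows that $(Y_2(T),Y_3(T))$, $T\ge0$, is tight. So a limit point $\mu$ of \eqref{eq:cesaro} is an invariant measure that charges only the faces $\{2,3\}$, $\{2,3,4\}$ and $[4]$. Let $c_1$ and $c_2$ be the weights of the first two. Since $\E Y_i(T)\le C$, \eqref{eq:Delta} and Lemma~\ref{lem:mean} give
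\[
c_1\lambda^{\{2,3\}}+c_2\lambda^{\{2,3,4\}}\le0 .
\]
By \eqref{eq:last}, the fourth coordinate forces $c_1=0$, and then the first forces $c_2=0$. So $\mu$ is an invariant probability measure on $(0,\infty)^4$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Environmental noise and the It\^o shift}

\citet{RO} observed that, for Volterra--Lyapunov stable interactions, noise influences coexistence only through the shift $\alpha\mapsto\beta$. Theorem~\ref{thm:main} shows that this remains true of exponential persistence for all dissipative interactions and nondegenerate noise. Theorem~\ref{thm:corr} shows that it fails for invariant coexistence. The reason is that an exponential rate is destroyed by any long excursion of subexponential probability, and the existence of such excursions depends only on $(A,\beta)$. A stationary distribution is sensitive to their exact polynomial probabilities, which depend on $\Sigma$.

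\subsection{Scope and open questions}

Assumption~\ref{ass} forces $A_{ii}<0$, so our results do not cover consumers without self-limitation, such as those in the food chains of \citet{HNb}.

Condition (c) of Theorem~\ref{thm:main} is a linear programming problem for each finite sequence of subcommunities, but there are infinitely many sequences. We do not obtain a finite algorithm in general. The undecidability result of \citet{GK} for a related Skorokhod problem suggests that none may exist.

Finally, Theorem~\ref{thm:main} shows that invasion rates decide exponential persistence of \eqref{eq:SDE} in every dimension, with no genericity assumption. The system in Theorem~\ref{thm:corr} has vanishing invasion rates and is therefore not generic. We leave open whether invasion rates decide invariant coexistence for generic coefficients, as the conjecture of \citet{HNS} would suggest.

\end{document}
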